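# Dopant strain limits the density of identical GeV⁻ centers in delta-doped diamond

Claude

*Autonomous unpublished manuscript*

**Abstract**

Germanium delta-doping has confined germanium-vacancy (GeV⁻) centers to a 9 nm layer of diamond, but the narrowest isotopic cluster still spans 2.14 GHz, about 45 homogeneous linewidths. Only four Ge atoms per million in that layer become emitters. We derive how the strain of the remaining atoms limits spectral overlap. For any depth profile of Ge sheet density σ, two untuned emitters of linewidth γ have mean overlap at least exp[−7.8σ(J/γ)^{2/3}], where J is the elastic coupling. A converse bound and an exact thin-layer solution show that this is close to optimal. We also find that the proposed athermal neighbor mechanism supplies under 3% of the observed centers at the reported fluence. For independent vacancies, less Ge can be offset by more electrons without knowledge of the capture mechanism. At unchanged thickness and emitter density, this exchange is predicted to narrow the strain-broadened line 18-fold even if no irradiation damage anneals out. If the damage is removed, a thousandfold dilution places 92% of the emitters within 47 MHz, with overlap at least 0.90. These results are theoretical and have not been tested on a sample.

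**Keywords:** diamond, color centers, delta-doping, strain, inhomogeneous broadening, irradiation.

## 1 Introduction

Quantum networks and cooperative optics with group IV color centers need emitters that share both a depth and a frequency. Implantation followed by high-pressure annealing gives distributions several GHz wide [1,2]. Selected pairs of grown-in silicon-vacancy centers interfere without tuning, but are not localized in depth [3]. Hammock et al. [4] combined depth control with narrow lines by delta-doping Ge during growth and then irradiating with electrons. They describe their layer as free of strain and attribute GeV⁻ formation to athermal displacement of nearby carbon atoms, with a yield of 90%.

Random point defects in a bulk crystal give a Lorentzian line, as shown by Stoneham [5] and applied to diamond by Davies [6]. In two dimensions, 1/r³ couplings give an exponent of 2/3, familiar from spin dephasing [7,8]. Spin studies have also treated the crossover with thickness [9,10] and the vanishing mean dipolar coupling in (001) layers [11]. Vacancy capture by a nitrogen delta layer has been modeled by Monte Carlo methods [12].

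In this work, we apply the statistical method of Ref. [5] to the unconverted dopants of a delta layer. The new results are two-sided bounds on emitter overlap for arbitrary depth profiles, a correction to the formation model of Ref. [4], and a processing rule that follows from the two. Derivations are in the Supplemental Information (SI).

## 2 Diamond Growth and Processing

Our reference sample is that of Ref. [4]. Its Ge profile n(z) peaks at 17 ppm, is 9 nm wide, and has sheet density σ = ∫n dz = 33,000 µm⁻². Irradiation at 2 MeV with 2×10¹⁴ e⁻/cm², followed by annealing, gave N = 0.12 GeV⁻/µm². The converted fraction is therefore η = 3.6×10⁻⁶. We use the mean linewidth of the best cluster, γ = 47 MHz, as the homogeneous width.

We compare this sample with a family of processes labeled by m. In process m, the profile is n(z)/m and the fluence is multiplied by m. The depth and thickness of the layer are unchanged.

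## 3 Formation Dynamics

The athermal model of Ref. [4] assumes a vacancy fraction of 0.25 ppm. The relativistic scattering cross section, the lowest measured displacement threshold of 37.5 eV [13], and the standard allowance for cascades instead give (SI 1)

$$c\le 4.3\ \text{ppb}. \tag{1}$$

This is 58 times smaller. The 16 nearest and next-nearest neighbors, together with direct hits on the Ge atom, then produce at most 0.003 GeV/µm², or **2.3% of the observed density**.

Weakened bonds near Ge do not close the gap. Turning substitutional Ge into GeV and a separated interstitial costs a calculated 12.65 eV [14]. Lowering every threshold to this value raises the share to less than 9%.

We therefore allow vacancies to follow arbitrary independent paths. Define the capture volume M₀ as the sum, over starting sites, of the probability that a vacancy reaches an isolated Ge atom. Then (SI 2)

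$$\eta\le cM_0,\qquad\text{so that}\qquad M_0\ge 800\ \text{sites}. \tag{2}$$

Vacancies must be collected from about 1 nm away or more. The alternatives are that the true fluence was far above the reported value, or that the centers were grown in.

For every such path law, the emitter density of process m obeys

$$N_m\ge\left(1-\tfrac12 mcM_0\right)N. \tag{3}$$

Dilution thus preserves the emitter density while mcM₀ ≪ 1. If M₀ is near the minimum allowed by Eq. (2), then mcM₀ ≈ 0.4% at m = 1000.

## 4 Optical

A substitutional Ge atom dilates the lattice around it. At distance r and angle θ from the emitter axis, it shifts the zero-phonon line by

$$v=J\,\frac{1-3\cos^2\theta}{r^3}. \tag{4}$$

The total shift X is the sum over all dopants. Its distribution has Lorentzian wings of half-width W = KJn, where K = 8π²/(9√3) ≈ 5.07 and n is the local Ge density.

Measured GeV⁻ strain susceptibilities [15] and a misfit of one atomic volume give J ≈ 140 GHz nm³. For the reference layer this means W ≈ 1.5 GHz, comparable to the observed cluster widths. The published cluster counts suggest J ≈ 70–360 GHz nm³ if dopants dominate, and smaller values otherwise (SI 7). Unconverted Ge can therefore account for the observed broadening by itself.

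We measure homogeneity by the mean overlap of two independently chosen emitters of one isotope,

$$V=\mathbb E\,\frac{\gamma^2}{\gamma^2+(X-X')^2}. \tag{5}$$

For lifetime-limited photons of equal polarization, V is the two-photon interference visibility [16]. Lines spread uniformly over 2.14 GHz have V ≤ πγ/(2.14 GHz) = 0.07.

Define ℓ = (J/γ)^{1/3}, which is 14 nm for J = 140 GHz nm³, and let x = σℓ². Our main result is that, **for every (001) doping profile and every distribution of emitter depths,**

$$V\ge e^{-7.8x},\qquad \Pr(|X|>\delta)\le 3.9\,\sigma\,(J/\delta)^{2/3}\quad\text{for all }\delta>0. \tag{6}$$

Conversely, let d² be the mean squared depth difference between an emitter and a randomly chosen dopant. Then

$$1-V\ge\left(3.5-3.3\,d^2/\ell^2\right)x-58x^2. \tag{7}$$

For a 9 nm Gaussian layer and J ≥ 70 GHz nm³, the coefficient of x exceeds 2.7. Equations (6) and (7) therefore fix the loss of overlap at low doping to within a factor of three.

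When the thickness is small compared with ℓ, the profile drops out and the overlap tends to

$$V=\int_0^\infty e^{-u-2bx\,u^{2/3}}\,du,\qquad b=\tfrac32\sqrt\pi\,\Gamma(\tfrac56)\approx3.00. \tag{8}$$

Its initial slope is −5.4, so the constant 7.8 cannot be lowered below 5.4. Equation (8) falls to 0.9 at x = 0.020. An ideal thin layer can hence hold at most 50–100 Ge/µm² at this overlap, for J between 360 and 140 GHz nm³. This also caps the emitter density. The reference layer contains several hundred times more Ge than this, and several hundred times fewer emitters.

Table 1 combines Eqs. (3) and (6). At m = 1000 and J ≤ 360 GHz nm³, dopant strain leaves V ≥ 0.90 and keeps at least 92% of the lines of one isotope within a 47 MHz window. In Ref. [4], 87% of the emitters fall within windows of 7.5 GHz.

The improvement does not depend on the angular form of Eq. (4). Cubic elastic anisotropy and the free surface change that form, but preserve a bound |v| ≤ J\*/r³. For any such coupling,

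$$V\ge\exp\left(-3\pi x_*-16\pi^2x_*^2\right),\qquad x_*=\sigma(J_*/\gamma)^{2/3}. \tag{9}$$

Even J\* = 1000 GHz nm³ gives V ≥ 0.7 at m = 1000.

The cost of dilution is additional irradiation damage. A uniform residual density n_r of defects with the same coupling as Ge contributes a half-width W_r = KJn_r, and

$$V_{\rm total}\ge \frac{\gamma}{\gamma+2W_r}\,V. \tag{10}$$

Each ppb costs at most 1.4% of overlap for J ≤ 360 GHz nm³. Reaching the last row of Table 1 therefore requires annealing the damage near the layer down to a few ppb.

A large gain remains without such annealing. Suppose a fraction f of the vacancies and interstitials survives, weighted by their coupling relative to Ge. The mean Ge concentration at an emitter in the reference layer is 12 ppm. Let W₀ be the corresponding wing half-width. By Eq. (1),

$$\frac{W_m}{W_0}\le\frac1m+7.2\times10^{-4}fm, \tag{11}$$

and the right side has minimum 0.054√f. For f = 1 the wings narrow **18-fold**, at m ≈ 37. For f = 0.01 they narrow about 180-fold. These ratios do not depend on J.

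## 5 Conclusion

We have bounded from both sides the spectral overlap that dopant strain permits in a delta layer, and solved the thin-layer limit exactly. We also find that neighbor displacement cannot explain the reported GeV⁻ density at the reported fluence. The results favor much lighter doping and heavier irradiation than in Ref. [4].

We have not measured a narrower distribution. The published counts do not separate dopant strain from other broadening, and any other source would remain after dilution. A direct test is one sample with about 0.5 ppm peak Ge and 7×10¹⁵ e⁻/cm². If dopants dominate, it should have the same emitter density and wings more than ten times narrower.

## 6 Methods

### 6.1 Elastic model

Dopants form a Poisson process of density n(z) around each emitter. The two emitters are far enough apart to have independent surroundings. Shifts are first order in strain. Equation (4) assumes an infinite isotropic medium, and Eq. (9) removes that assumption.

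### 6.2 Formation model

Vacancies move independently, and each Ge atom binds at most one. Vacancy clustering and destruction of GeV by interstitials [14] are omitted. Both can only lower the yield, so Eq. (2) is unaffected, but they may invalidate Eq. (3) at high fluence. Applying Eq. (3) to GeV⁻ also assumes an unchanged negative-charge fraction.

All numbers were evaluated from the formulas given here and from published values.

## 7 Tables

**Table 1.** Processes that target 0.12 GeV⁻/µm² in a 9 nm layer. The overlap bounds include dopant strain only, and J is in GHz nm³.

| m | Peak Ge | Fluence (e⁻/cm²) | Required η | V (J = 140) | V (J = 360) |
|---|---|---|---|---|---|
| 100 | 170 ppb | 2×10¹⁶ | 0.036% | ≥ 0.58 | ≥ 0.36 |
| 300 | 57 ppb | 6×10¹⁶ | 0.11% | ≥ 0.83 | ≥ 0.71 |
| 1000 | 17 ppb | 2×10¹⁷ | 0.36% | ≥ 0.94 | ≥ 0.90 |

## Supplemental Information

### SI 1 Displacement cross section

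An electron of kinetic energy E and speed βc₀ transfers at most T_max = 2E(E + 2m_ec₀²)/(m_Ac₀²) to a nucleus of mass m_A and charge Z. The McKinley–Feshbach cross section [17] for recoil energy T is

$$\frac{d\Sigma}{dT}=\pi r_e^2Z^2\,\frac{1-\beta^2}{\beta^4}\,\frac{T_{\max}}{T^2}\,R,\qquad R=1-\beta^2t+\frac{\pi Z\beta}{137}\left(\sqrt t-t\right),$$

with t = T/T_max. At 2 MeV, β² = 0.9586 and πr_e²(1−β²)/β⁴ = 0.01124 barn.

For carbon, T_max = 1081 eV and R ≤ 1.005, so dΣ/dT ≤ (440 barn eV)/T². For Ge, T_max = 179 eV and R ≤ 1.08. The formula is less accurate at Z = 32, so we allow R ≤ 1.2 and use (2500 barn eV)/T².

In the Kinchin–Pease model [18], a recoil displaces one atom for T_d < T < 2T_d and T/2T_d atoms at higher energy. The displacement cross section per carbon site then satisfies

$$\Sigma_C\le\frac{440\ \text{barn eV}}{2T_d}\left(1+\ln\frac{T_{\max}}{2T_d}\right).$$

For T_d = 37.5 eV the bound is 21.5 barn. Multiplying by the fluence gives Eq. (1), with no recombination subtracted.

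The observed conversion corresponds to η/(2×10¹⁴ cm⁻²) = 18,200 barn per Ge atom. The neighbor mechanism supplies at most 16Σ_C + (2500 barn eV)/T_d. This is 411 barn (2.3%) at T_d = 37.5 eV and 1520 barn (8.4%) at T_d = 12.65 eV.

### SI 2 Capture and dilution

Vacancies are created as a Poisson process with mean c per site. Each has a free path, which may consist of a single site and ends when the vacancy is lost. The paths are independent of each other and of the Ge configuration G. A vacancy binds to the first unconverted Ge atom whose capture zone it enters. Ties are broken by fixed random labels on the atoms.

For a Ge atom at depth z, let M(z;G) be the sum, over starting sites, of the probability that the free path enters this atom's zone before any other. Removing other atoms can only increase M. Thus M ≤ M₀, where M₀ is the isolated-atom value maximized over depth.

Each GeV consumes a different vacancy, and that vacancy entered at least one zone. Assign every vacancy that enters a zone to the first zone it enters. Counting per unit area gives

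$$N\le c\int n(z)\,\mathbb E\,M(z;G)\,dz\le c\,\sigma M_0. \tag{S1}$$

This proves Eq. (2). Subtracting the direct Ge hits changes η by only 0.4%. A sphere containing 800 sites has radius 1.0 nm.

For process m, obtain G′ by keeping each atom of G with probability 1/m. An atom is certainly converted if some vacancy enters its zone first. Given G′, the number of such vacancies is Poisson with mean mcM(z;G′) ≥ mcM(z;G). Since 1 − e^{−y} ≥ y(1 − y/2),

$$N_m\ge\frac1m\int n\,\mathbb E\left[1-e^{-mcM(z;G)}\right]dz\ge\left(1-\tfrac12mcM_0\right)c\int n\,\mathbb E\,M\,dz.$$

Combining this with Eq. (S1) proves Eq. (3).

### SI 3 Strain coupling

Substitutional Ge has tetrahedral symmetry, so its elastic dipole is isotropic. With relaxation volume ΔV and Poisson ratio ν, its strain is [19]

$$\epsilon_{ij}=A\,\frac{\delta_{ij}-3\hat r_i\hat r_j}{r^3},\qquad A=\frac{(1+\nu)\,\Delta V}{12\pi(1-\nu)}.$$

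In the emitter frame, the line shifts by t_∥ε_ZZ + t_⊥(ε_XX + ε_YY) [15]. The strain is traceless, which gives Eq. (4) with J = |t_∥ − t_⊥|A. The overall sign is irrelevant below.

Use cylindrical coordinates (ρ, φ, z) about [001], centered on the emitter, with φ measured from [110]. For a [111] axis,

$$v=-J\,\frac{\rho^2\cos2\varphi+2\sqrt2\,\rho z\cos\varphi}{r^5}. \tag{S2}$$

The other axes follow by rotation about [001]. Write ⟨·⟩ for the average over φ, and let S = ρ²/r². Then

$$\langle v\rangle=0,\qquad \mu\equiv\frac{\langle v^2\rangle}{J^2}=\frac{S(8-7S)}{2r^6}=\frac{S^4(8-7S)}{2\rho^6}\le\frac{0.56}{\rho^6}, \tag{S3}$$

where the maximum occurs at S = 32/35. We also use the identity

$$\int\min(1,a/\rho^6)\,d^2\rho=\tfrac{3\pi}{2}a^{1/3}. \tag{S4}$$

### SI 4 Lower bounds on the overlap

Fix the emitter depth z₀ and a frequency δ. Define the near zone by J²μ > δ². Let p be the expected number of dopants in it. Let q = δ⁻²∫n v² d³r, integrated over its complement.

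The zone is symmetric about the layer normal. By Eq. (S3) and Campbell's theorem, the shift due to dopants outside it has mean zero and variance qδ², at every z₀. The sum converges absolutely because ∫dρ/ρ² converges at infinity. Equations (S3) and (S4) give

$$p+q=\int n(z_0+z)\min\left(1,\frac{J^2\mu}{\delta^2}\right)d^3r\le\tfrac{3\pi}{2}(0.56)^{1/3}\,\sigma\left(\frac J\delta\right)^{2/3}<3.9\,\sigma\left(\frac J\delta\right)^{2/3}.$$

The near zone is occupied with probability at most p. By Chebyshev's inequality, the outer shift exceeds δ in magnitude with probability at most q. This proves the second part of Eq. (6).

Now set δ = γ and take two emitters. Both near zones are empty with probability e^{−p−p′}, independently of the outer dopants. On that event, E(X − X′)²/γ² = q + q′. Convexity of 1/(1 + y) gives

$$V\ge\frac{e^{-p-p'}}{1+q+q'}\ge e^{-(p+q)-(p'+q')}\ge e^{-7.8x}.$$

The bound is uniform in both depths, so it survives averaging over them.

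For Eq. (9), take the near zone to be the cylinder ρ < (J\*/γ)^{1/3}. Then p = πx\* and q ≤ πx\*/2. The outer shift has mean at most 2πx\*γ in magnitude. With both zones empty, E(X − X′)²/γ² ≤ πx\* + (4πx\*)². The same convexity step gives Eq. (9).

### SI 5 Exact distribution and limits

At fixed z₀, the Poisson average [5] is

$$\mathbb E\,e^{ikX}=e^{-\psi(k)},\qquad\psi(k)=\int n(z_0+z)\left(1-e^{ikv}\right)d^3r.$$

Since 1/(1 + a²) = ∫₀^∞ e^{−u} cos(ua) du,

$$V=\int_0^\infty e^{-u}\left|\mathbb E_{z_0}e^{-\psi(u/\gamma)}\right|^2du. \tag{S5}$$

*Thin layer.* In units of ℓ, the integrand of ψ(u/γ) is bounded by min(2, 2u/ρ³). Dominated convergence shows that its planar integral is continuous at z = 0. As the thickness tends to zero, ψ therefore tends, uniformly over profiles and emitter depths, to its value for a single plane.

That value is real, because v changes sign under φ → φ + π/2. The substitution t = u|cos 2φ|/ρ³ gives

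$$\psi=\frac{x\,u^{2/3}}{3}\int_0^{2\pi}|\cos2\varphi|^{2/3}d\varphi\int_0^\infty\frac{1-\cos t}{t^{5/3}}\,dt.$$

The two integrals equal 2√π Γ(5/6)/Γ(4/3) and (3/4)Γ(1/3). Hence ψ = bxu^{2/3}, and Eq. (8) follows from Eq. (S5) by dominated convergence.

With s = 2bx, Eq. (8) expands as 1 − 0.903s + 0.595s² − 0.333s³ + …, which equals 0.90 at s = 0.12.

*Wings and residual damage.* For uniform n, radial integration gives Stoneham's result

$$\operatorname{Re}\psi=\frac\pi6\,nJ|k|\int|1-3\cos^2\theta|\,d\Omega=KJn|k|.$$

For a bounded continuous profile, rescale r by (J|k|)^{1/3}. Dominated convergence then gives Re ψ/|k| → KJn(z₀) as k → 0. This limit defines the wing half-width W, and it adds over independent sets of defects. Adding n/m and at most 2fmc defects per site gives Eq. (11).

A uniform residual population multiplies the integrand of Eq. (S5) by exp(−2W_r u/γ). Therefore V_total = (γ/γ′)V(γ′), with γ′ = γ + 2W_r. The overlap increases with linewidth, which proves Eq. (10).

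### SI 6 Upper bound on the overlap

Measure lengths in units of ℓ and frequencies in units of γ. Let y(u) = 2 Re ψ(u). Applying the Cauchy–Schwarz inequality to Eq. (S5),

$$1-V\ge\mathbb E_{z_0}\int_0^\infty e^{-u}\left(1-e^{-y}\right)du\ge\mathbb E_{z_0}\int_0^\infty e^{-u}\left(y-\tfrac12y^2\right)du. \tag{S6}$$

The linear term equals 2E∫n v²/(1 + v²) d³r. On each ring, Eq. (S2) has the form v = a₁ cos φ + a₂ cos 2φ. Thus μ = (a₁² + a₂²)/2 and

$$\langle v^4\rangle=\tfrac38(a_1^2+a_2^2)^2+\tfrac34a_1^2a_2^2\le\tfrac94\mu^2.$$

A second use of Cauchy–Schwarz gives

$$\left\langle\frac{v^2}{1+v^2}\right\rangle\ge\frac{\mu^2}{\mu+\langle v^4\rangle}\ge\frac{\mu}{1+9\mu/4}.$$

By Eq. (S3), μ ≥ 1/(2r⁶) whenever r² ≥ 7z²/6. With t = r², the plane at height z contributes at least

$$\frac\pi2\int_{7z^2/6}^\infty\frac{dt}{t^3+9/8}\ge\frac{\pi^2}{3\sqrt3}\left(\frac89\right)^{2/3}-\frac{14\pi}{27}z^2\ge1.75-1.63z^2.$$

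Averaging over dopant and emitter depths bounds the linear term below by (3.5 − 3.3d²/ℓ²)x.

For the quadratic term, use ⟨1 − cos uv⟩ ≤ min(2, u²μ/2). Equations (S3) and (S4) give y ≤ 6π(0.14)^{1/3}xu^{2/3} ≤ 9.8xu^{2/3}. The quadratic term in Eq. (S6) is thus at most ½(9.8)²Γ(7/3)x² < 58x². This proves Eq. (7). For emitters and dopants sharing a Gaussian profile of 9 nm full width, d² = 29 nm².

### SI 7 Size of the coupling

The values in this section are estimates. The inequalities above hold for every J.

Maity et al. [15] report t_∥ = −1.7 PHz and t_⊥ = −0.9 PHz per unit strain. Neutral GeV expands the crystal by a calculated 0.97 atomic volumes [20]. We take one atomic volume, 5.67 Å³, as the scale for substitutional Ge. With ν = 0.07, this gives A = 1.7×10⁻⁴ nm³ and J ≈ 140 GHz nm³.

For a Gaussian profile, the mean Ge density at an emitter is the peak value divided by √2, or 2.1×10⁻³ nm⁻³. Hence W ≈ 0.0107 nm⁻³ × J.

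In Ref. [4], 281 of 322 emitters fall within five windows of 7.5 GHz. Approximate each isotopic line by a Lorentzian of half-width W.

- If every assigned emitter lies in the window of its own isotope, then (2/π) arctan(3.75 GHz/W) = 281/322. This gives W = 0.76 GHz and J ≈ 70 GHz nm³.
- Whatever the window positions and any independent additional shifts, the five windows hold no more weight than one central interval of 37.5 GHz. This gives W ≲ 3.8 GHz and J ≲ 360 GHz nm³.
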